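\documentclass[onecolumn,prb]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\EA}{E_\mathrm{A}}
\newcommand{\PA}{\Psi_\mathrm{A}}
\newcommand{\dn}{\partial_\nu}
\newcommand{\Rez}{\mathrm{Re}\,z}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\head}[1]{\vspace{1em}\noindent{\bf #1}}

\begin{document}
\title{The strong-coupling power series of trapped one-dimensional gases
ends at thirteenth order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly repelling particles in a one-dimensional trap form a spin chain.
For general confinement its Hamiltonian is known to first order in the
inverse coupling $1/g$. Here we construct it through order $g^{-13}$, with a
rigorous error bound, for any particle number, any spin and statistics, and
any smooth trap of polynomial growth. We prove that the next term is
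proportional to $g^{-14}\ln g$ and find it in closed form. It is a three-spin
interaction weighted by the squared curvature of the trap. For three or more
particles it shifts every interacting level of the ground-state manifold, so
none of these levels has a power series to fourteenth order. As applications,
we give the second-order spin Hamiltonian explicitly and show that
spin-dependent couplings which violate the Yang--Baxter relation move the
logarithm to sixth order.
\end{abstract}

\maketitle

Particles on a line with contact interactions are among the few strongly
correlated systems that can be both solved and built. Without a trap, the
Bethe ansatz gives their spectrum at every coupling $g$
\cite{lieb1963,yang1967}. With a trap, the general solvable point is
$g=\infty$, where the particles map to free fermions \cite{girardeau1960} and
all spin configurations are degenerate. Volosniev {\it et al.}
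\cite{volosniev2014} found how this degeneracy is lifted at order $1/g$ in
arbitrary confinement. The resulting spin chain
\cite{deuretzbacher2014,levinsen2015,yangpu2015,volosniev2015,yangcui2016}
remains the working description of these gases \cite{capuzzi2026}. Higher
orders have been reached in special settings. Gharashi {\it et al.}
\cite{gharashi2015} obtained the energy to third order for one impurity and up
to three fermions in a harmonic trap. Pseudopotential expansions have been
carried out for the uniform Bose gas, where they need regularization from
second order on \cite{sen1999,granet2022}. For large trapped clouds, series
have been derived within the local density approximation \cite{lang2017}. To
our knowledge, the higher orders have not been constructed for a general
trapped system, and it has not been established that they exist.

We show that they exist through thirteenth order and, in general, no further.
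The obstruction arises where three particles meet. The Yang--Baxter relation
cancels the leading singularities there, but not the one generated by the
curvature of the trap. We compute this singularity exactly and prove that it
is the only source of a logarithm in the energy through order $g^{-14}$,
however many particles are present.

\head{Results}\\
{\bf The effective Hamiltonian.}
With $\hbar=m=1$, the Hamiltonian is
\begin{equation}\label{ham}
H=H_0+g\sum_{i<j}\delta(x_i-x_j),\qquad
H_0=-\tfrac12\Delta+W,\qquad W=\sum_{i=1}^N V(x_i).
\end{equation}
We assume that $V$ is smooth, that $V\to+\infty$ as $|x|\to\infty$, and that
$V$ and each of its derivatives are polynomially bounded. Adding a constant,
we take $V\ge1$. Throughout, $N$ is fixed and $g\to+\infty$.

A state is determined by its restriction to the sector
$\Omega=\{x_1<\dots<x_N\}$, where it takes values in a finite-dimensional spin
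space $\mathcal S$. Let $\Pi_j$ exchange spins $j$ and $j+1$, with a minus
sign for fermions, and put $P_j=(1+\Pi_j)/2$. We use only that the $\Pi_j$
generate a unitary representation of the permutation group, so Bose--Fermi
mixtures are included. For spinless bosons $P_j=1$, and for spin-$1/2$
fermions $P_j=\frac14-\mathbf S_j\cdot\mathbf S_{j+1}$. On the closed face
$F_j$ of $\Omega$ where $x_j=x_{j+1}$, the interaction imposes
\begin{equation}\label{bc}
\psi=\mu P_j\dn\psi,\qquad \mu=\sqrt2/g,
\end{equation}
where $\dn$ is the inward unit normal derivative. Equivalently, $H$ is the
operator of the form
\begin{equation}\label{form}
q(w,u)=a(w,u)+\frac{(w,u)_\partial}{2\mu},\qquad
a(w,u)=\int_\Omega\Big(\tfrac12\nabla w^\dagger\!\cdot\!\nabla u
+Ww^\dagger u\Big),
\end{equation}
on finite-energy functions with $u=P_ju$ on $F_j$. We write
$\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)_\partial$ for the $L^2$
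products on $\Omega$ and $\partial\Omega$. All surface measures $dS$ are
Euclidean.

Let $\EA$ be any energy level of $N$ free spinless fermions in the trap, with
multiplicity $d_\mathrm{A}$. Let $\PA$ be the row of its real Slater
determinants, orthonormal on $\Omega$, and set
$\psi_0=\PA\otimes1_{\mathcal S}$. This function has
$M=d_\mathrm{A}\dim\mathcal S$ columns, so products of such functions are
$M\times M$ matrices. Expanding (\ref{bc}) in $\mu$ gives a sequence of
Dirichlet problems for functions $\psi_n$ and matrices $h_n$:
\begin{equation}\label{rec}
(H_0-\EA)\psi_n=\sum_{k=1}^n\psi_{n-k}h_k,\qquad
\psi_n=f_n:=P_j\dn\psi_{n-1}\ \text{on }F_j,\qquad
\langle\psi_0,\psi_n\rangle=0 .
\end{equation}
Each step differentiates the previous one on a domain with corners. We prove
that finite-energy solutions nevertheless exist for $n\le6$ and that $f_7$ is
square integrable. We may therefore define, without regularization,
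\begin{equation}\label{OK}
\Phi=\sum_{n=0}^6\mu^n\psi_n,\qquad \cO=\langle\Phi,\Phi\rangle,\qquad
\cK=q(\Phi,\Phi)-\tfrac12\mu^{13}(f_7,f_7)_\partial .
\end{equation}
Both matrices are polynomials in $\mu$. Let $H^{(n)}$ be the coefficient of
$g^{-n}$ in the Taylor series of $\cO^{-1/2}\cK\,\cO^{-1/2}$.

For three adjacent particles, introduce
\begin{equation}
X_j=\frac{x_j+x_{j+1}+x_{j+2}}3,\qquad
z_j=\frac{x_{j+2}-x_j}{\sqrt2}+i\,\frac{2x_{j+1}-x_j-x_{j+2}}{\sqrt6},\qquad
c_j=\frac{\PA}{\Rez_j^3}.
\end{equation}
Since $\Rez_j^3=\sqrt2\,(x_{j+1}-x_j)(x_{j+2}-x_j)(x_{j+2}-x_{j+1})$, the
amplitude $c_j$ is smooth. Under permutations of the three spins,
$\mathcal S$ splits into a part with $P_j=P_{j+1}=1$, a part with
$P_j=P_{j+1}=0$, and a part of mixed symmetry. Let $\Pi_j^{\rm s}$ and
$\Pi_j^{\rm m}$ project on the first and the last of these. Our main result is
the following (see Methods).

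\vspace{0.5em}
{\it Exactly $M$ eigenvalues of $H$ tend to $\EA$. On their spectral subspace,
$H$ is unitarily equivalent to
\begin{equation}\label{main}
H_{\rm eff}=\EA+\sum_{n=1}^{13}\frac{H^{(n)}}{g^n}
+\frac{\ln g}{g^{14}}\,L+O(g^{-14}),
\end{equation}
where
\begin{equation}\label{L}
L=\frac{6^6}{\pi}\sum_{j=1}^{N-2}
\left[\int_{F_j\cap F_{j+1}}V''(X_j)^2\,c_j^\dagger c_j\,dS\right]\otimes Q_j,
\qquad Q_j=\Pi_j^{\rm s}+\frac9{16}\,\Pi_j^{\rm m}.
\end{equation}
The isometry onto the spectral subspace is $\Phi\,\cO^{-1/2}+O(g^{-7})$.}
\vspace{0.5em}

The exponent can be understood by counting powers of $r=|z_j|$. The free
fermion state vanishes as $r^3$ at a triple collision. The term $\frac12V''r^2$
in the potential adds a piece of order $r^7$. Each step of (\ref{rec}) lowers
its degree by one, so the seventh correction has a gradient of size $1/r$. Its
kinetic energy in the $z_j$ plane, cut off at $r\sim1/g$, is of order
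$g^{-14}\ln g$.

\head{The second-order spin model.}
For a nondegenerate level, such as the lowest one, the first two terms involve
only free fermion matrix elements. Let
$T_j=\sum_{i>j}\partial_{x_i}-\sum_{i\le j}\partial_{x_i}$, which opens the
$j$th gap, and let $U_j=T_jW$. Then
\begin{equation}\label{H2}
H^{(1)}=-\sum_jJ_jP_j,\qquad H^{(2)}=\sum_{j,k}K_{jk}P_jP_k,
\end{equation}
with $J_j=\langle\PA,U_j\PA\rangle$ and
\begin{equation}\label{Kjk}
K_{jk}=\tfrac12\langle\PA,(T_jT_kW)\PA\rangle-\sum_{\mathrm B\neq\mathrm A}
\frac{\langle\PA,U_j\Psi_\mathrm{B}\rangle\langle\Psi_\mathrm{B},U_k\PA\rangle}
{E_\mathrm{B}-\EA}.
\end{equation}
The sum runs over the other Slater determinants, normalized on $\Omega$. It
converges absolutely because $U_j\PA$ is square integrable. The operator
$H^{(1)}$ is the spin chain of Ref.~\cite{volosniev2014}. The operator
$H^{(2)}$ couples all pairs of bonds, so it contains four-spin terms of
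unrestricted range.

\head{The ground-state manifold.}
Take $N\ge3$ and the lowest $\EA$. Spin states annihilated by every $P_j$ do
not feel the interaction. On their orthogonal complement, $L$ is strictly
positive for every trap in our class. It follows (see Methods) that {\it every
interacting level of the ground-state manifold exceeds a convergent power
series in $1/g$ by an amount between two positive multiples of
$g^{-14}\ln g$.} None of these levels has a power series to order $g^{-14}$.
In particular, the ground-state energy of three or more trapped spinless
bosons is not analytic at $1/g=0$.

As an example, take $N=3$ and $V=x^2/2$. With $z_1=re^{i\theta}$, the
normalized relative wave function is
$\sqrt{2/\pi}\,r^3\cos3\theta\,e^{-r^2/2}$ on $|\theta|<\pi/6$. The integral
in (\ref{L}) is then $2/\pi$. The logarithmic term in the energy is
\begin{equation}
\frac{93312}{\pi^2}\frac{\ln g}{g^{14}}\quad\text{for three bosons},\qquad
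\frac{52488}{\pi^2}\frac{\ln g}{g^{14}}\quad
\text{for both interacting states of $2+1$ fermions}.
\end{equation}

\head{Spin-dependent interactions.}
Suppose that different two-body channels have different couplings, in fixed
ratios \cite{volosniev2015,yangcui2016}. Then $P_j$ in (\ref{bc}) and
(\ref{rec}) becomes an operator $\Gamma_j=P_j\Gamma_jP_j\ge0$ on spins $j$ and
$j+1$. An eigenvalue $\kappa$ of $\Gamma_j$ corresponds to a coupling
$g/\kappa$. {\it In this case there are Hermitian matrices $H^{(n)}$ such that}
\begin{equation}\label{aniso}
H_{\rm eff}=\EA+\sum_{n=1}^{5}\frac{H^{(n)}}{g^n}
+\frac{48}{\pi}\frac{\ln g}{g^{6}}\sum_{j=1}^{N-2}
\left[\int_{F_j\cap F_{j+1}}c_j^\dagger c_j\,dS\right]\otimes Y_j^2+O(g^{-6}).
\end{equation}
Here, with $\Gamma=\Gamma_j$ and $\Gamma'=\Gamma_{j+1}$,
\begin{equation}\label{Y}
Y_j=4(\Gamma\Gamma'\Gamma-\Gamma'\Gamma\Gamma')
+2\{\Gamma,\Gamma'^2\}-2\{\Gamma^2,\Gamma'\}-\Gamma^3+\Gamma'^3 .
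\end{equation}
For $\Gamma_j=P_j$, the braid relation gives $Y_j=0$. For two-component bosons
with $g_{\uparrow\downarrow}=g$ and
$g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g/\kappa$, one finds
$\langle\downarrow\uparrow\uparrow|Y_j|\downarrow\uparrow\uparrow\rangle
=\kappa^3-\kappa$. The ground-state manifold of these XXZ chains therefore has
a sixth-order logarithm unless $\kappa=0$ or $1$.

\head{Discussion}\\
Equation (\ref{main}) extends the result of Ref.~\cite{volosniev2014} from
first order to the last order at which a power series generally exists. It
also shows that the divergences met in pseudopotential calculations require no
independent three-body parameter through that order, since every coefficient
follows from (\ref{rec}). The logarithm itself is very small at strong
coupling. Its importance is that it fixes the analytic form of the energy.

The closest rigorous results stop at lower order. Agerskov, Reuvers and
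Solovej \cite{agerskov2025} study the leading spin-chain correction for
untrapped dilute Fermi gases with general interactions. For scalar functions,
(\ref{bc}) is a Robin condition near its Dirichlet limit. Degenerate
eigenvalues of that problem have been expanded to second order on smooth
domains \cite{belgacem2018} and to first order on Lipschitz domains
\cite{ognibene2024}. The recursion (\ref{rec}) is standard for smooth
boundaries \cite{cakoni2013}. Logarithms are familiar in corner problems
\cite{kondratiev1967,costabel1996}, and the link between three-body
diffraction and violation of the Yang--Baxter relation is also known
\cite{lamacraft2013}. What is new here is the control of all the corners of
the $N$-body sector, the order at which the logarithm survives, and its
coefficient.

Our error bounds are not uniform in $N$, and we treat only repulsive
couplings. The smoothness assumption excludes the hard walls and the cusped
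double well used as examples in Ref.~\cite{volosniev2014}. Some regularity is
needed for (\ref{L}) to make sense, because it contains the square of $V''$.
For $3\le n\le13$ we determine $H^{(n)}$ through (\ref{rec}) and (\ref{OK}),
but do not evaluate it in closed form.

\head{Methods}\\
We first solve a model problem at a triple collision. We then show that its
solution carries the leading singularity of $\psi_n$, and finally estimate the
energy.

An {\it edge} is an intersection $F_i\cap F_j$ with $i\ne j$. It is a {\it
triple edge} if $|i-j|=1$ and a {\it right-angle edge} otherwise. A point of an
edge is {\it generic} if it lies on no third face. The reflection $s_j$
exchanges $x_j$ and $x_{j+1}$ and does not act on spin. Fix $\alpha=3/4$. The
class $\cC^m$ consists of the functions whose $C^{m,\alpha}$ norm on the unit
ball around $x$, within their domain, decreases faster than any power of
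$|x|$. Under our assumptions $\PA$ and $c_j$ are Schwartz functions.

\head{Details of the corner solution.}
Write $z=z_j=re^{i\theta}$. The faces $F_j$ and $F_{j+1}$ project to the rays
$\theta=\mp\pi/6$. We label them $i=1,2$ and call their inward normals $\nu_i$.
Let
\begin{equation}
R_i(u)=(1-uP_i)^{-1}(1+uP_i)=\frac{1+u\Pi_i}{1-u}.
\end{equation}
These matrices obey $R_i(u)R_i(-u)=1$ and Yang's relation \cite{yang1967},
$R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u)$. Since
$s_1\nu_2=s_2\nu_1=\nu_1+\nu_2$, the maps
$B(k)\mapsto R_i(\nu_i\cdot k)B(s_ik)$ generate an action of $S_3$ on
matrix-valued formal power series in $k\in\mathbb R^2$. Let $B(k)$ be the
average of the constant series $1$ under this action. Then $B(0)=1$, and
$(1-P_i\,\nu_i\cdot k)B(k)$ is even under $s_i$. Consequently,
\begin{equation}\label{gaudin}
B(\mu\nabla_z)\phi\ \text{ satisfies (\ref{bc}) on both faces whenever
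$\phi$ is odd under $s_1$ and $s_2$.}
\end{equation}
This is a spin version of Gaudin's operator for the Bose gas
\cite{gaudin2014}. In particular, write
$b(\mu)=B(\mu\nabla_z)\Rez^3=\sum_n\mu^nb_n$. Each $b_n$ is a harmonic
polynomial of degree $3-n$, it vanishes for $n>3$, and $b_n=P_i\dn b_{n-1}$ on
the rays.

We now construct matrix functions $\sigma_0,\dots,\sigma_7$ on the wedge with
\begin{equation}\label{model}
\sigma_0=\frac{r^4\Rez^3}{40},\qquad \Delta\sigma_n=r^2b_n,\qquad
\sigma_n=P_i\dn\sigma_{n-1}\ \text{on the rays}.
\end{equation}
On the subspace with $P_1=P_2=0$, take $\sigma_n=0$ for $n\ge1$. Decompose the
rest of $\mathcal S$ into irreducible representations of $S_3$, and let $\xi$
be a unit eigenvector of $P_1+P_2$ in one of them. Its eigenvalue is
$2\cos^2\gamma$. In the symmetric representation $\gamma=0$. In the mixed one
$\gamma=\pi/6$ or $\pi/3$, and we call the other unit eigenvector $\xi'$. With
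a suitable phase of $\xi'$, the projector belonging to the ray
$\theta=\pm\pi/6$ projects on $n_\pm=\xi\cos\gamma\pm\xi'\sin\gamma$. The
harmonic function
\begin{equation}
Z_s=r^s\left[\xi\cos\gamma\,\frac{\cos s\theta}{\cos(s\pi/6)}
+\xi'\sin\gamma\,\frac{\sin s\theta}{\sin(s\pi/6)}\right]
\end{equation}
is meromorphic in $s$. On the rays it satisfies
\begin{equation}
Z_s=r^sn_\pm,\qquad P_i\dn Z_s=\Lambda(s)\,r^{s-1}n_\pm,\qquad
\Lambda(s)=s\,\frac{\cos2\gamma-\cos(s\pi/3)}{\sin(s\pi/3)} .
\end{equation}
A homogeneous harmonic function of degree $0$, $1$ or $2$ is determined by its
values on the rays. Hence $b_n\xi=\beta_nZ_{3-n}$ for $n=1,2,3$, with
$\beta_1=3\cos\gamma$, $\beta_2=\Lambda(2)\beta_1$ and
$\beta_3=\Lambda(1)\beta_2$. Put $\tau_0=0$ and
\begin{equation}\label{sigma}
\tau_n=\Lambda(8-n+\epsilon)\,\tau_{n-1}-\frac{\beta_n}{8(5-n)(6-n)},\qquad
\sigma_n\xi=\frac{r^4b_n\xi}{8(5-n)}+\big[\tau_nZ_{7-n+\epsilon}\big]_0 .
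\end{equation}
Both fractions are omitted for $n>3$, and $[\cdot]_0$ is the constant term of
the Laurent series in $\epsilon$.

The Poisson equation in (\ref{model}) holds because
$\Delta(r^4b_n)=8(5-n)r^2b_n$. The boundary condition follows from $\dn r=0$
and from the constant term of the recursion for $\tau_n$, multiplied by
$r^{7-n+\epsilon}$. Each $\sigma_n$ is a finite sum of terms
$r^{7-n}(\ln r)^k$ times smooth functions of $\theta$. It is therefore locally
$C^{6-n,\alpha}$ for $n\le6$.

It remains to evaluate $\sigma_7$. With $\Lambda_k=\Lambda(k+\epsilon)$,
\begin{equation}
\tau_3=-\frac{\beta_3}{48}-\frac{\Lambda_5\beta_2}{96}
-\frac{\Lambda_5\Lambda_6\beta_1}{160},\qquad
\tau_7=\Lambda_1\Lambda_2\Lambda_3\Lambda_4\,\tau_3 .
\end{equation}
The leading terms as $\epsilon\to0$ are
\begin{equation}
\begin{array}{c|ccc}
 &\gamma=0&\gamma=\pi/6&\gamma=\pi/3\\ \hline
\beta_1,\beta_2,\beta_3&\quad3,\ 6\sqrt3,\ 6\quad&\quad3\sqrt3/2,\ 6,\ 0\quad
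&\quad3/2,\ 0,\ 0\quad\\
\Lambda_6&O(\epsilon)&-9/(\pi\epsilon)&-27/(\pi\epsilon)\\
\Lambda_5&-5/\sqrt3&5\pi\epsilon/3&10/\sqrt3\\
\Lambda_4&-4\sqrt3&-8/\sqrt3&4\pi\epsilon/3\\
\Lambda_3&-18/(\pi\epsilon)&-27/(2\pi\epsilon)&-9/(2\pi\epsilon)\\
\Lambda_2&2\sqrt3&4/\sqrt3&2\pi\epsilon/3\\
\Lambda_1&1/\sqrt3&\pi\epsilon/3&-2/\sqrt3\\ \hline
\tau_3&3/16&9\sqrt3/64&27\sqrt3/(32\pi\epsilon)\\
\tau_7&27\sqrt3/(\pi\epsilon)&27\sqrt3/4&27/4
\end{array}
\end{equation}
Let $\ell=27\sqrt3/\pi$. For $\gamma=0$ we obtain
$\sigma_7\xi=(\ell\ln r+{\rm const})\,\xi$. In the two mixed cases $\tau_7$ is
regular, and
$\sigma_7\xi=\tau_7(0)[\xi\cos\gamma+(6\theta/\pi)\,\xi'\sin\gamma]$. Both give
$\partial_\theta\sigma_7\xi=\frac34\ell\,\xi'$. The gradients belonging to
different $\xi$ are orthogonal in spin space, so
\begin{equation}\label{grad}
\nabla\sigma_7^\dagger\cdot\nabla\sigma_7=\ell^2Q_j/r^2 .
\end{equation}

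\head{Formal solutions at an edge.}
Fix a generic edge point $x_0$ and a matrix polynomial $h(\mu)$ with
$h(0)=\EA$. We consider formal power series in $x-x_0$ and $\mu$, graded by
total degree. Call $u$ a {\it $d$-solution} if $H_0u-uh$ vanishes through
degree $d-2$ and (\ref{bc}) holds on both faces through degree $d$. A
$d$-solution {\it modulo $\mu^n$} need satisfy these conditions only for powers
of $\mu$ below $n$.

{\it Lemma 1. Every $d$-solution modulo $\mu^n$ agrees with some $d$-solution
through degree $d$, modulo $\mu^n$. This holds for all $d$ at a right-angle
edge and for $d\le6$ at a triple edge.}

It suffices to treat $n=1$. For larger $n$, subtract a $d$-solution with the
same $\mu^0$ term, discard degrees above $d$, and divide by $\mu$. This leaves
a $(d-1)$-solution modulo $\mu^{n-1}$, and induction applies.

So let $p(x)$ be a polynomial of degree at most $d$ that is a $d$-solution
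modulo $\mu$. Its even part under either reflection has zero Cauchy data on the
face and satisfies the equation through degree $d-2$. That part therefore
vanishes, and $p$ is odd under both reflections.

At a right-angle edge $F_i\cap F_j$, let $t$ and $t'$ be the normal
coordinates of $F_i$ and $F_j$. Write $H_0=H_a+H_b$, where $H_a$ acts on
particles $i,i+1$ and $H_b$ on the others. Define a $t$-independent series $y$
as follows. Its part odd in $t'$ is $\partial_tp|_{t=0}$. Its coefficient of
$t'^{2k}$ is fixed, successively in $k$, by
\begin{equation}\label{Hb}
(1-\mu P_j\partial_{t'})H_b^k\,y\,\big|_{t'=0}=0,\qquad k=0,1,\dots
\end{equation}
These even coefficients vanish at $\mu=0$. Now solve $H_0u=uh$ in powers of
$t$, with $u=\mu P_iy$ and $\partial_tu=y$ at $t=0$. Then (\ref{bc}) holds on
$F_i$. Each coefficient in $t$ is built from $y$ using $H_b$, $P_i$, right
multiplication by $h$, and operators in the variable $x_i+x_{i+1}$. All of
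these preserve (\ref{Hb}), since $[P_i,P_j]=0$. So (\ref{bc}) also holds on
$F_j$. At $\mu=0$, $u$ has the same Cauchy data as $p$ and agrees with it
through degree $d$.

At a triple edge, let $\widetilde W$ be $W$ evaluated at $z=0$, and let
$\widetilde H=-\frac12\Delta+\widetilde W$. With $V''$ evaluated at
$X_j(x_0)$,
\begin{equation}\label{Wexp}
W-\widetilde W=\tfrac12V''r^2+(\text{degree}\ge3).
\end{equation}
An antisymmetric $p$ begins with a term $c\,\Rez^3$, where $c$ may be zero.
For $d\le6$ it follows that $(\widetilde H-\EA)p$ vanishes through degree
$d-2$.

The next construction works for any $d$ and any antisymmetric $p$ with this
last property. The Laplacian maps homogeneous polynomials of degree $k+2$ onto
those of degree $k$, and it commutes with antisymmetrization. We can therefore
solve $\widetilde H\phi=\phi h$ degree by degree, with $\phi$ antisymmetric and
$\phi|_{\mu=0}=p$ through degree $d$. The operator $B(\mu\nabla_z)$ preserves
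degree and commutes with $\widetilde H$. By (\ref{gaudin}),
$u=B(\mu\nabla_z)\phi$ satisfies both boundary conditions exactly, and
\begin{equation}\label{defect}
H_0u-uh=\tfrac12V''r^2\,b(\mu)\,c+(\text{degree}\ge6).
\end{equation}
The right side starts at degree five. For $d\le6$, $u$ is thus a $d$-solution,
which proves the lemma.

\head{The Dirichlet problem in the sector.}
The next lemma shows that points where three or more faces meet impose no
further conditions. Let $f$ be of class $\cC^m$ on each face and, if $m\ge1$,
let $G\in\cC^{m-1}(\overline\Omega)$. Call these data {\it compatible} at a
generic edge point $x_0$ if some polynomial $p$ satisfies
\begin{equation}\label{compat}
p-f=o(|x-x_0|^m)\ \text{on both faces},\qquad
(H_0-\EA)p-G=o(|x-x_0|^{m-2}).
\end{equation}
The second condition is imposed only for $m\ge2$. Let $\delta$ denote the
distance to $\partial\Omega$.

{\it Lemma 2. Suppose that the data are compatible at every generic edge point.
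If $m\ge1$, there are $u\in\cC^m(\overline\Omega)$ and a matrix $h$ with
$(H_0-\EA)u=G+\psi_0h$ in $\Omega$ and $u=f$ on $\partial\Omega$. If $m=0$, $f$
has an extension $u\in\cC^0$ for which $\delta^{1/4}|\nabla u|$ is bounded and
rapidly decreasing.}

We use Whitney's extension theorem \cite{stein1970}. It states that a family of
$m$-jets on a closed set, satisfying the Taylor remainder bounds of a
$C^{m,\alpha}$ function, is the jet of such a function on $\mathbb R^N$. The
extension is smooth off the set, and its derivatives of order $m+1$ are
$O({\rm dist}^{\alpha-1})$. The construction is local, so it preserves rapid
decrease.

{\it (i) Data on one face.} Let $t$ be the normal coordinate of $F_j$. Since $W$
is even in $t$, the equation $(H_0-\EA)u=G$ and the value $u=f$ determine
recursively the even derivatives $\partial_t^{2k}u\in\cC^{m-2k}(F_j)$ for
$2k\le m$. Whitney's theorem gives an $s_j$-even function
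$e_j\in\cC^m(\mathbb R^N)$ with these normal derivatives. By the same
recursion, (\ref{compat}) implies that $\frac12(1+s_j)p$ and $e_j$ have the same
$m$-jet at $x_0$, for both faces through $x_0$. Let ${\rm Av}_{ij}$ be the
average over the group generated by $s_i$ and $s_j$. Then
\begin{equation}\label{cocycle}
{\rm Av}_{ij}(e_i-e_j)\ \text{has zero $m$-jet on }F_i\cap F_j .
\end{equation}
This holds at generic points, and hence on the whole edge by continuity.

{\it (ii) Jets at one point.} For a set of indices $I$, let
$F_I=\bigcap_{j\in I}F_j$. The group generated by the $s_j$ with $j\in I$ acts
on the $m$-jets at any point of $F_I$. In its Cayley graph, assign the jet
$2\,{\rm sgn}(\omega)\,\omega e_j$ to the link $\omega\to\omega s_j$. Reversing
a link changes the sign. By (\ref{cocycle}), the sum around each square or
hexagon generated by two reflections is zero. These relations present the
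group, so the sum around every closed path is zero.

Hence there is a unique function $\varphi$ on the group, with zero mean, such
that $\varphi(\omega)-\varphi(\omega s_j)=2\,{\rm sgn}(\omega)\,\omega e_j$.
Uniqueness forces $\varphi(\omega)={\rm sgn}(\omega)\,\omega\varphi(1)$. Thus
$p_I=\varphi(1)$ satisfies $\frac12(1+s_j)p_I=e_j$ as jets on $F_I$, for all
$j\in I$. It is a linear combination of the functions $\omega e_j$ with fixed
numerical coefficients.

{\it (iii) Gluing.} We construct $w\in\cC^m$ such that each residual
$e_j-\frac12(1+s_j)w$ has zero jet on $F_j$. Start from $w=0$ and descend from
$k=N-1$ to $k=1$. Suppose that the $j$th residual has zero jet on $F_J$ whenever
$j\in J$ and $|J|>k$. The residuals still satisfy (\ref{cocycle}). Form $p_I$
from them for each $|I|=k$. The jet of $p_I$ vanishes on every intersection
$F_I\cap F_{I'}=F_{I\cup I'}$ with $|I'|=k$ and $I'\ne I$.

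In the gap coordinates $t_j=x_{j+1}-x_j$, the sector is an orthant times a line.
So for $x\in F_I$ and $x'\in F_{I'}$ there is a point of $F_I\cap F_{I'}$ within
$C|x-x'|$ of both. The jets of the $p_I$ therefore satisfy Whitney's bounds on
$\bigcup_{|I|=k}F_I$. Adding their extension to $w$ completes the step. At the
end, we replace $w$ by the Whitney extension of its own jet on $\partial\Omega$.
This proves the case $m=0$.

{\it (iv) Reflection.} For $m\ge1$, put $G'=G-(H_0-\EA)w$ in $\Omega$ and extend
it antisymmetrically to $\mathbb R^N$. If $m\ge2$, its even normal derivatives
through order $m-2$ vanish on every face, so the extension is in $\cC^{m-2}$. If
$m=1$, it is bounded by ${\rm dist}^{\alpha-1}$ times a rapidly decreasing
function, with the distance measured to the collision planes.

Choose $h=-\langle\psi_0,G'\rangle$. Then $(H_0-\EA)\chi=G'+\psi_0h$ has an
antisymmetric solution in $L^2(\mathbb R^N)$. Since $W\to\infty$, the usual
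weighted energy estimate shows that $\chi$ decreases rapidly. For $m\ge2$,
interior Schauder estimates \cite{gilbarg1983} give $\chi\in\cC^m$. For $m=1$,
the integral of $|G'|$ over any ball of radius $\varrho\le1$ is
$O(\varrho^{N-1+\alpha})$. Summing over dyadic shells shows that the Newtonian
potential of a localized $G'$ is $C^{1,\alpha}$, and interior estimates again
give $\chi\in\cC^1$. The function $u=w+\chi$ proves the lemma.

\head{Details of the recursion.}
Let $A_j=V''(X_j)\,c_j\otimes1_{\mathcal S}$. This Schwartz function vanishes on
every face other than $F_j$ and $F_{j+1}$. It is symmetric in
$x_j,x_{j+1},x_{j+2}$, so $\nabla_{z_j}A_j=0$ at $z_j=0$. We prove by induction
that (\ref{rec}) has, for $n\le6$, a solution of the form
\begin{equation}\label{split}
\psi_n=\sum_j\sigma_n(z_j)A_j+\rho_n,\qquad \rho_n\in\cC^{7-n}.
\end{equation}
We also prove that $f_7$ is the boundary value of such an expression with $n=7$,
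where $\rho_7$ is as in the case $m=0$ of Lemma 2.

The case $n=0$ is clear. For $n\ge1$, the data for $\rho_n$ are
\begin{align}
G&=\sum_{k=1}^{n-1}\psi_{n-k}h_k+\sum_j\Big[\tfrac12|z_j|^2b_nA_j
+\nabla\sigma_n\cdot\nabla_{z_j}A_j-\sigma_n(H_0-\EA)A_j\Big],\label{G}\\
f&=P_i\dn\rho_{n-1}+\sum_jP_i\,\sigma_{n-1}(z_j)\,\dn A_j
\quad\text{on }F_i .\label{f}
\end{align}
To obtain (\ref{f}), use (\ref{model}) for $i=j,j+1$ and the vanishing of $A_j$
on the other faces. The regularity of $\sigma_n$ gives $G\in\cC^{6-n}$ for
$n\le6$ and $f\in\cC^{7-n}$ for $n\le7$. It remains to check compatibility with
$m=7-n$. We apply Lemma 1 with $h(\mu)=\EA+\sum_{1\le k<n}\mu^kh_k$.

At a generic point of a right-angle edge, all the functions $\sigma_k(z_j)$ are
smooth. The Taylor polynomials of $\psi_k$ of degree $7-k$, for $k<n$, form a
$7$-solution modulo $\mu^n$. Extend it by Lemma 1, take the coefficient of
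$\mu^n$, and subtract the Taylor series of $\sum_j\sigma_nA_j$. The result,
truncated at degree $m$, satisfies (\ref{compat}).

At a generic point $x_0$ of $F_j\cap F_{j+1}$, only the $j$th term of
(\ref{split}) is singular. Let $\eta_k$ be the Taylor polynomial of
$\psi_k-\sigma_kA_j$ of degree $7-k$, and let $\eta=\sum_{k<n}\mu^k\eta_k$. The
last two terms in the bracket of (\ref{G}), taken at order $k$, are
$o(|x-x_0|^{6-k})$. On the two faces,
$\sigma_{k-1}\dn A_j=o(|x-x_0|^{7-k})$. Therefore, modulo $\mu^n$, $\eta$
satisfies (\ref{bc}) through degree seven, and
\begin{equation}\label{eta}
H_0\eta-\eta h=\tfrac12r^2\,b(\mu)\,A_j(x_0)\quad\text{through degree five}.
\end{equation}

The polynomial $\eta_0$ is antisymmetric and begins with $c_j(x_0)\Rez^3$. By
(\ref{Wexp}) and (\ref{eta}), $(\widetilde H-\EA)\eta_0$ vanishes through degree
five. The construction leading to (\ref{defect}) thus applies with $p=\eta_0$
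and $d=7$. It gives a series $u$ with the same right side as (\ref{eta}).
Through degree seven we have $\eta-u=\mu u'$, where $u'$ is a $6$-solution
modulo $\mu^{n-1}$. Extend $u'$ by Lemma 1. Then $u+\mu u'$ satisfies
(\ref{eta}), and (\ref{bc}) through degree seven, at all powers of $\mu$. Its
$\mu^n$ coefficient, minus the Taylor series of the smooth terms
$\sigma_nA_{j'}$ with $j'\ne j$, gives (\ref{compat}).

Lemma 2 now provides $\rho_n$ and, for $n\le6$, $h_n$. Adding a multiple of
$\psi_0$ to $\rho_n$ enforces the orthogonality in (\ref{rec}). This completes
the induction. By (\ref{split}), $\nabla\psi_n$ has at most logarithmic
singularities for $n\le6$. So these functions have finite energy, and
$f_7\in L^2(\partial\Omega)$.

\head{Details of the energy estimate.}
Write $\|w\|_q^2=q(w,w)$, so that $\|w\|_\partial^2\le2\mu\|w\|_q^2$. Let $\zeta$
be smooth, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Define
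\begin{equation}
\sigma^\mu=\zeta(r/\mu)\,\sigma_7+[1-\zeta(r/\mu)]\,\ell\ln\mu\;\Pi^{\rm s},
\qquad v=\sum_j\sigma^\mu(z_j)A_j+\rho_7 .
\end{equation}
On each ray $\sigma^\mu-\sigma_7$ takes values in the range of the corresponding
projector, and $A_j$ vanishes on the other faces. Hence $v$ is in the form
domain. It is bounded in $L^2$ uniformly in $\mu$. We claim that
\begin{equation}\label{three}
\|v-f_7\|_\partial^2=O(\mu),\qquad |a(w,v)|\le C\|w\|_q,\qquad
a(v,v)=2^{-7}L\ln(1/\mu)+O(1).
\end{equation}

The first estimate holds because $\sigma^\mu-\sigma_7$ is supported in $r\le\mu$
and is $O(1+|\ln(r/\mu)|)$ there.

For the second, $\rho_7$ has finite energy, and we integrate the other terms by
parts. The normal derivative of $\sigma^\mu A_j$ has boundary norm
$O(\mu^{-1/2})$, which is compensated by $\|w\|_\partial$. Since $\sigma_7$ is
harmonic and $\nabla_{z_j}A_j=O(r)$, the function $H_0(\sigma^\mu A_j)$ is
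bounded in $L^2$ apart from the term $-\frac12(\Delta\sigma^\mu)A_j$. That term
has norm $O(1/\mu)$ and is supported in $t_j<2\mu$. It is compensated by the
bound
\begin{equation}
\int_{t_j<2\mu}|w|^2\le C\big(\mu\|w\|_\partial^2+\mu^2\|\nabla w\|^2\big)
\le C'\mu^2\|w\|_q^2,
\end{equation}
which follows by integrating along $t_j$ from $F_j$.

For the third, consider first the squares of the terms $(\nabla\sigma^\mu)A_j$.
The integral of $A_j^\dagger A_j$ at fixed $z_j$ is a smooth, rapidly decreasing
function of $z_j$. By (\ref{grad}), each square contributes
\begin{equation}
\frac12\cdot\frac\pi3\,\ell^2\ln(1/\mu)
\int_{F_j\cap F_{j+1}}A_j^\dagger Q_jA_j\,dS+O(1),
\qquad \frac{\pi\ell^2}{6}=\frac{729}{2\pi}=2^{-7}\,\frac{6^6}\pi .
\end{equation}
Cross terms with $j\ne k$ are bounded, because $|z_j|^{-1}|z_k|^{-1}$ is locally
integrable. For $k=j+1$ this is the convergence of
$\int dt_1dt_2dt_3/[(t_1+t_2)(t_2+t_3)]$ on the unit cube, and for $|j-k|\ge2$
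the integral factorizes. The other parts of $\nabla v$ are bounded in
$L^2\cap L^3$, while $(\nabla\sigma^\mu)A_j$ is bounded in $L^{3/2}$. They
contribute $O(1)$, as does the potential energy. This proves (\ref{three}).

Now replace $v$ by $v-\Phi\,\cO^{-1}\langle\Phi,v\rangle$, so that
$\langle\Phi,v\rangle=0$. The estimates (\ref{three}) survive, since
$\|\Phi\|_q=O(1)$ and $\|\Phi\|_\partial=O(\mu)$. Let
$h=\EA+\sum_{n=1}^6\mu^nh_n$. By (\ref{rec}), $H_0\Phi-\Phi h=\mu^7D$ with $D$
bounded in $L^2$. For $w$ in the form domain, Green's formula gives
$a(w,\psi_n)=\langle w,H_0\psi_n\rangle-\frac12(w,f_{n+1})_\partial$. The
boundary terms telescope, leaving
\begin{equation}\label{res}
q(w,\Phi)-\langle w,\Phi\rangle h
=\mu^7\langle w,D\rangle-\tfrac12\mu^6(w,f_7)_\partial .
\end{equation}
For the trial function $\Theta=\Phi+\mu^7v$, we obtain
\begin{equation}\label{res2}
q(w,\Theta)-\langle w,\Theta\rangle h
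=\mu^7\big[\langle w,D-vh\rangle+a(w,v)\big]+\tfrac12\mu^6(w,v-f_7)_\partial
=O(\mu^7)\|w\|_q .
\end{equation}
Using (\ref{res}) with $w=v$, we also find
\begin{align}
\langle\Theta,\Theta\rangle&=\cO+O(\mu^{14}),\label{gram1}\\
q(\Theta,\Theta)&=\cK+\tfrac12\mu^{13}(v-f_7,v-f_7)_\partial+\mu^{14}a(v,v)
+O(\mu^{14})=\cK+\frac{\ln g}{g^{14}}L+O(g^{-14}).\label{gram2}
\end{align}

The last step is the usual quadratic error bound for a trial subspace. As
$\mu\downarrow0$, the forms $q$ increase to the Dirichlet form on $\Omega$, whose
eigenfunctions are Slater determinants times spin vectors. Monotone convergence
of forms \cite{simon1978} gives strong convergence of the resolvents. They are
compact and decreasing, so they converge in norm. Thus exactly $M$ eigenvalues
tend to $\EA$, and the others stay a fixed distance away.

Let $\mathcal P$ be the spectral projector of these $M$ levels and let
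$\Theta_\perp=(1-\mathcal P)\Theta$. On the range of $1-\mathcal P$ we have
$|H-\EA|\ge C^{-1}H$. Insert $w={\rm sgn}(H-\EA)\Theta_\perp$ in (\ref{res2}),
column by column, and use $h-\EA=O(\mu)$. This gives
$\|\Theta_\perp\|_q=O(\mu^7)$. Hence (\ref{gram1}) and (\ref{gram2}) also hold for
$\mathcal P\Theta$. The map
$\mathcal P\Theta\,\langle\mathcal P\Theta,\mathcal P\Theta\rangle^{-1/2}$ is an
isometry onto the spectral subspace and equals $\Phi\,\cO^{-1/2}+O(\mu^7)$. Since
$\cO=1+O(\mu^2)$, the matrix of $H$ in this basis is (\ref{main}). This completes
the proof.

\head{Details for second order.}
Equation (\ref{res}) with $w=\Phi$ gives $\cK=\cO h+O(\mu^7)$. Therefore
$H^{(1)}=\sqrt2\,h_1$ and $H^{(2)}=2h_2$. Let $\mathcal G$ be the reduced
Dirichlet resolvent of $H_0$ at $\EA$, and put
\begin{equation}
u_j=T_j\PA+\chi_j,\qquad \chi_j=\mathcal G\,U_j\PA .
\end{equation}
On $F_k$ we have $u_j=\sqrt2\,\delta_{jk}\dn\PA$. Also
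$\langle\PA,u_j\rangle=0$, and $(H_0-\EA)T_j\PA=-U_j\PA$ implies
$(H_0-\EA)u_j=-J_j\PA$. Hence $\psi_1=2^{-1/2}\sum_ju_jP_j$, which gives
$H^{(1)}$. Green's formula shows that $J_j=2^{-1/2}\int_{F_j}(\dn\PA)^2dS$, the
contact integral of Ref.~\cite{volosniev2014}.

Green's formula also gives $h_2=-\frac12(\dn\psi_0,f_2)_\partial$. This is
(\ref{H2}) with
$K_{jk}=-\frac12(u_j,\dn u_k)_\partial=a_E(u_j,u_k)$, where
$a_E=a-\EA\langle\cdot,\cdot\rangle$. We have $a_E(\chi_j,u_k)=0$ and
$a_E(T_j\PA,\chi_k)=-\langle U_j\PA,\mathcal GU_k\PA\rangle$. The remaining term
is
\begin{equation}
a_E(T_j\PA,T_k\PA)=-\langle T_j\PA,U_k\PA\rangle
-2^{-3/2}\int_{F_j}T_k(\dn\PA)^2\,dS .
\end{equation}
The first term equals $\frac12\langle\PA,(T_jU_k)\PA\rangle$ by integration by
parts. In the second, the normal part of $T_k$ gives zero because $\dn^2\PA=0$ on
$F_j$. The tangential part integrates to zero because $\nabla\PA=0$ on the edges.
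This proves (\ref{Kjk}).

\head{Details for the ground-state manifold.}
The lowest Dirichlet eigenfunction $\PA$ is nondegenerate and positive in
$\Omega$. By unique continuation, it vanishes to finite order at a generic point
of $F_j\cap F_{j+1}$. Its leading Taylor term there is a homogeneous harmonic
polynomial whose product with $\Rez_j^3$ is nonnegative and not identically zero.
Spherical harmonics of different degrees are orthogonal, so this term has degree
three. Thus $c_j\neq0$ at every generic point. A confining $V$ has
$V''\not\equiv0$, so every integral in (\ref{L}) is positive.

The kernel of $L$ is therefore the common kernel of the $P_j$. Its orthogonal
complement is invariant under all $\Pi_j$, and we apply (\ref{main}) to that
representation, where $L>0$. By Rellich's theorem \cite{kato1966}, the ordered
eigenvalues of the Hermitian polynomial part of (\ref{main}) are convergent power
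series in $1/g$ for large positive $g$. By the min-max principle, each exact level
exceeds the corresponding series by an amount between
$\lambda_{\min}(L)\,g^{-14}\ln g$ and $\lambda_{\max}(L)\,g^{-14}\ln g$, up to
$O(g^{-14})$.

\head{Details for spin-dependent interactions.}
Boundary values now lie in the range of $\Gamma_j$, and $(\cdot,\cdot)_\partial$
carries the weight $\Gamma_j^{-1}$ on that range. We repeat the proof with seven
replaced by three. Thus $\Phi=\sum_{n\le2}\mu^n\psi_n$,
$\cK=q(\Phi,\Phi)-\frac12\mu^5(f_3,f_3)_\partial$, and $\rho_n\in\cC^{3-n}$. We
take $A_j=c_j\otimes1_{\mathcal S}$ and $\sigma_0=\Rez^3$. For $n=1,2,3$, let
$\sigma_n$ be the homogeneous harmonic function of degree $3-n$ with boundary
values $\Gamma_i\dn\sigma_{n-1}$.

A homogeneous harmonic function with values $y_1r^s$ and $y_2r^s$ on the two rays
has normal derivative $s\,r^{s-1}[y_2-y_1\cos(s\pi/3)]/\sin(s\pi/3)$ on the first.
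On the ray of $F_j$ this gives
\begin{equation}
\sigma_1=3\Gamma r^2,\qquad
\sigma_2=2\sqrt3\,\Gamma(2\Gamma'+\Gamma)\,r,\qquad
\sigma_3=2\big(4\Gamma\Gamma'\Gamma+2\Gamma\Gamma'^2-2\Gamma^2\Gamma'
-\Gamma^3\big).
\end{equation}
On the other ray $\Gamma$ and $\Gamma'$ are exchanged. So $\sigma_3$ is linear in
$\theta$, and its boundary values differ by $2Y_j$. Hence
$\nabla\sigma_3^\dagger\cdot\nabla\sigma_3=36Y_j^2/(\pi r)^2$.

Compatibility at right-angle edges is unchanged, since it used only that the two
boundary matrices commute. At a triple edge $\eta_0=0$, and the source in
(\ref{eta}) is absent. Each $\eta_k$ with $k\ge1$ is then, successively, an
antisymmetric polynomial of degree at most two, and so it vanishes. Thus $p=0$
serves for $\psi_n-\sigma_nA_j$.

The energy estimate goes through with $\sigma^\mu=\zeta(r/\mu)\sigma_3$ and
$\Theta=\Phi+\mu^3v$. It gives
\begin{equation}
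a(v,v)=\frac6\pi\ln(1/\mu)\sum_j
\int_{F_j\cap F_{j+1}}A_j^\dagger Y_j^2A_j\,dS+O(1).
\end{equation}
Multiplying by $\mu^6=8g^{-6}$ yields (\ref{aniso}).

\begin{thebibliography}{99}
\bibitem{lieb1963} E.~H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{yang1967} C.~N. Yang, Phys. Rev. Lett. {\bf 19}, 1312 (1967).
\bibitem{girardeau1960} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
\bibitem{volosniev2014} A.~G. Volosniev, D.~V. Fedorov, A.~S. Jensen, M. Valiente
and N.~T. Zinner, {\it Strongly interacting confined quantum systems in one
dimension}, Nat. Commun. {\bf 5}, 5300 (2014).
\bibitem{deuretzbacher2014} F. Deuretzbacher {\it et al.}, Phys. Rev. A {\bf 90},
013611 (2014).
\bibitem{levinsen2015} J. Levinsen, P. Massignan, G.~M. Bruun and M.~M. Parish,
arXiv:1408.7096.
\bibitem{yangpu2015} L. Yang, L. Guan and H. Pu, Phys. Rev. A {\bf 91}, 043634
(2015).
\bibitem{volosniev2015} A.~G. Volosniev {\it et al.}, arXiv:1408.3414.
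\bibitem{yangcui2016} L. Yang and X. Cui, Phys. Rev. A {\bf 93}, 013617 (2016).
\bibitem{capuzzi2026} P. Capuzzi, P. Vignolo, A. Minguzzi and S. Musolino,
arXiv:2602.03735.
\bibitem{gharashi2015} S.~E. Gharashi, X.~Y. Yin, Y. Yan and D. Blume,
arXiv:1501.04369.
\bibitem{sen1999} D. Sen, arXiv:cond-mat/9803271.
\bibitem{granet2022} E. Granet, B. Bertini and F.~H.~L. Essler, arXiv:2109.08626.
\bibitem{lang2017} G. Lang, P. Vignolo and A. Minguzzi, arXiv:1610.07773.
\bibitem{agerskov2025} J. Agerskov, R. Reuvers and J.~P. Solovej,
arXiv:2509.00536.
\bibitem{belgacem2018} F. Belgacem, H. BelhadjAli, A. BenAmor and A. Thabet,
arXiv:1511.06086.
\bibitem{ognibene2024} R. Ognibene, arXiv:2407.19505.
\bibitem{cakoni2013} F. Cakoni, N. Chaulet and H. Haddar, arXiv:1307.8381.
\bibitem{kondratiev1967} V.~A. Kondrat'ev, Trans. Moscow Math. Soc. {\bf 16}, 227
(1967).
\bibitem{costabel1996} M. Costabel and M. Dauge, Commun. Partial Differ. Equ.
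{\bf 21}, 1919 (1996).
\bibitem{lamacraft2013} A. Lamacraft, arXiv:1211.4110.
\bibitem{gaudin2014} M. Gaudin, {\it The Bethe Wavefunction} (Cambridge University
Press, 2014).
\bibitem{stein1970} E.~M. Stein, {\it Singular Integrals and Differentiability
Properties of Functions} (Princeton University Press, 1970), Ch.~VI.
\bibitem{gilbarg1983} D. Gilbarg and N.~S. Trudinger, {\it Elliptic Partial
Differential Equations of Second Order} (Springer, 1983).
\bibitem{simon1978} B. Simon, J. Funct. Anal. {\bf 28}, 377 (1978).
\bibitem{kato1966} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, 1966), Ch.~II.
\end{thebibliography}

\end{document}
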